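\documentclass[pre,10pt,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{Optimal fault location in threshold spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long a known spin network must evolve before it reveals an
unknown missing link or node. The agent may set static local fields, excite
one site, wait, and measure the position of the excitation. On the complete
graph, Kirkland and Severini found a missing link with $n-1$ evolutions and
total time $O(n)$, for $n$ a multiple of four. We find it without error, for
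every $n\geq3$, with an expected constant number of evolutions, expected time
$O(\sqrt{n})$, and bounded fields. No control of the excitation improves this
order. On an arbitrary connected threshold network, with clique number
$\omega$ and $p$ pendant nodes, the optimal time is $\Theta(\sqrt{\omega+p})$.
A faulty node can always be located in time $O(\sqrt{n})$, and we determine the
optimal order for each threshold network up to an additive logarithm.
\end{abstract}
\maketitle

\section{Introduction}

A quantum particle moving on a graph can be used to search it. If one vertex
out of $n$ is marked by a potential, a suitable time-independent Hamiltonian
carries the particle there in time $O(\sqrt{n})$ \cite{fg,cg}, which is the
continuous counterpart of Grover's algorithm \cite{gr}. The same mathematics
describes a single excitation in a network of spins \cite{bo}. There it is
natural to let a defect play the role of the mark, and to ask how quickly the
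network can show where it is broken.

Kirkland and Severini \cite{ks} raised this question for threshold networks.
Extending an observation of Bose \emph{et al.} \cite{bcms}, they characterized
the threshold graphs with Laplacian perfect state transfer. They deduced that
a missing link of the complete graph $K_{n}$, with $4\mid n$, can be found by
$n-1$ evolutions of duration $\pi/2$, and they regarded this as an optimal
quantum search. In every other threshold network their method leaves some
links undetected. For missing nodes it gave no advantage, and they left the
possibility of a quadratic speed-up open.

The transfer theorem has since been extended to fractional revival \cite{kz},
iterated joins \cite{km}, and pair states \cite{ld}. To our knowledge the cost
of the search has not been lowered. Related tasks have been treated with
discrete-time walks: scattering walks find structural anomalies in stars and
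complete bipartite graphs with a quantum speed-up \cite{fe,hi}, and the
sensitivity of Szegedy's walk to a missing link of $K_{n}$ is analyzed in
\cite{gm}, where the link is not located.

Let $G=(V,E)$ be a known graph on $n$ nodes, with adjacency matrix $A(G)$,
degrees $d(v)$, and Laplacian $L(G)=\diag(d)-A(G)$. The actual network
$G^{\prime}$ is obtained from $G$ by deleting an unknown link, or all the links
at an unknown node. As in \cite{ks}, a single excitation evolves under
$L(G^{\prime})$. We also let the agent choose the site dependent magnetic
fields, which add a known diagonal matrix. A \emph{probe} consists of a node
$a$, a vector $h\in\mathbb{R}^{V}$, and a duration $t$. The excitation is
placed at $a$, evolves freely under $L(G^{\prime})+\diag(h)$ for time $t$, and
its position is measured. The evolutions of \cite{ks} are the probes with $h=0$.

A \emph{protocol} is a finite sequence of probes, chosen adaptively and
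possibly at random. Its \emph{time} is the largest possible sum of the
durations. It \emph{locates} the fault if it names it with probability at
least $2/3$, whatever the fault is. A \emph{controlled} protocol may also use
ancillas, arbitrary initial states and measurements, and arbitrary known
unitaries and time-dependent Hamiltonians.

We first show, in Theorem \ref{links}, that the optimal time to locate a
missing link in a connected threshold network is $\Theta(\sqrt{\omega+p})$,
where $\omega$ is the clique number and $p$ is the number of nodes of degree
one. For $K_{n}$ this is a quadratic improvement on \cite{ks}, and the number
of evolutions falls to a constant. We then treat deleted matchings and, for
controlled protocols, arbitrary graphs. Finally, Theorem \ref{nodes} locates a
faulty node in time $O(\sqrt{n})$ in every connected threshold network, and in
time $O(\log n)$ in $K_{n}$.

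\section{Faulty links}

Write $\ee_{v}$ for the standard basis vectors, $\one_{R}$ for the
characteristic vector of a set $R$, and $\one$ and $J$ for the all ones vector
and matrix. For a link $\ell=\{u,v\}$ put $b_{\ell}=\ee_{u}-\ee_{v}$, so that
$L(G-\ell)=L(G)-b_{\ell}b_{\ell}^{T}$. Let $\nu$ be the largest size of a
matching of $G$. Implied constants never depend on $G$.

A \emph{threshold graph} is built from one vertex by successively adding
isolated or dominating vertices \cite{mp}. Listing the dominating vertices
from last to first, followed by the initial vertex, gives the description that
we shall use.

\begin{lemma}
\label{str}The nodes of a connected threshold graph split into a maximum
clique $K=\{w_{1},\ldots,w_{\omega}\}$ and an independent set $S$, in such a
way that each $u\in S$ has neighborhood $\{w_{1},\ldots,w_{d(u)}\}$. In
particular, $w_{1}$ is adjacent to all other nodes.
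\end{lemma}

Four further lemmas are needed. The first is a standard quantitative form of
the Zeno effect \cite{fp}.

\begin{lemma}
\label{zeno}Let $B$ and $Z$ be Hermitian, let $P$ project onto $\ker Z$, and
suppose that the nonzero eigenvalues of $Z$ have modulus at least $M$. For a
unit vector $\psi_{0}\in\ker Z$,
\[
\Vert e^{-\ii t(B+Z)}\psi_{0}-e^{-\ii tPBP}\psi_{0}\Vert\leq\frac{2\Vert
B\Vert(1+t\Vert B\Vert)}{M}.
\]
\end{lemma}

\begin{proof}
Let $\psi_{t}=e^{-\ii t(B+Z)}\psi_{0}$. Then $\Vert(B+Z)\psi_{t}\Vert=\Vert
B\psi_{0}\Vert\leq\Vert B\Vert$, so $\Vert(I-P)\psi_{t}\Vert\leq2\Vert
B\Vert/M$. Now integrate $\ii P\dot{\psi}_{t}=PBP\psi_{t}+PB(I-P)\psi_{t}$.
\end{proof}

\bigskip

Let $\delta_{v}$ be the number of missing links at $v$. With $h=-d-g$, the
Hamiltonian is the negative of $A(G^{\prime})+\diag(\delta+g)$. The sign does
not affect transition probabilities, since the matrix is real. By Lemma
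\ref{zeno}, a field $M$ on the nodes outside a set $W$ switches them off. We
therefore speak of a \emph{probe on} $W$, with Hamiltonian
\[
H_{W}=A(G^{\prime}[W])+\diag(\delta_{v}+g_{v})_{v\in W},
\]
where $g$ is at our disposal. We always have $|g_{v}|=O(n)$ and $t=O(\sqrt{n}
)$. Taking $M=cn^{3}$ thus changes the outcome distribution of a probe by
$O(n^{-1/2}/c)$. The protocols in Theorems \ref{links} and \ref{nodes} use
$O(\log^{2}n)$ probes, so for a large constant $c$ the total error is below
$0.01$. We ignore it from now on.

A \emph{test} is an experiment in which some event has probabilities on
opposite sides of a known threshold, with a constant gap, under two
alternatives. Repeating it $O(k)$ times decides between them with error
$2^{-k}$. The \emph{link test} for $\{x,y\}\in E$ is the probe on $\{x,y\}$
from $x$, with $g=0$ and $t=\pi/2$. If the link is missing, the excitation
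stays. If it is present and there is a single fault, then $\delta_{x}
,\delta_{y}\in\{0,1\}$, and the excitation moves with probability
\begin{equation}
\begin{cases}
1, & \delta_{x}=\delta_{y},\\
\frac{4}{5}\sin^{2}\frac{\sqrt{5}\pi}{4}\in(\frac{3}{4},\frac{4}{5}), &
\delta_{x}\neq\delta_{y}.
\end{cases}
\label{test}
\end{equation}

The next lemma is our main tool. Search by resonance with an extended state
goes back to \cite{fg,cg}, and it was used for transfer between two known
sites in \cite{cn}. Those works rescale the couplings. Here the couplings are
fixed, and the resonant state is created by the local fields.

\begin{lemma}
\label{res}Fix $c\geq1$. Let $B$ be a real symmetric $q\times q$ matrix whose
nonzero eigenvalues have modulus in $[1/c,c]$, with pseudoinverse $B^{+}$. Let
$\kappa$ be the projection of $\one$ onto $\ker B$, and let $s=B^{+}\one$.
Suppose that $1/c\leq\Vert\kappa\Vert\leq c$ and $|\one^{T}s|\leq c$. Then, as
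$q\rightarrow\infty$, the time $t=\pi\Vert s\Vert/\Vert\kappa\Vert$ is
$\Theta(\sqrt{q})$, and every unit vector $\psi\in\ker B$ satisfies
\[
e^{-\ii t(J+B)}\psi=\psi-2\frac{\kappa^{T}\psi}{\Vert\kappa\Vert^{2}}
\kappa+O(q^{-1/2}).
\]
\end{lemma}

\begin{proof}
Since $Bs=\one-\kappa$, we have $\Vert s\Vert=\Theta(\sqrt{q})$. Vectors of
$\ker B$ orthogonal to $\kappa$ are annihilated by $J+B$, so it remains to
follow $\kappa$. Put $\lambda=\Vert\kappa\Vert/\Vert s\Vert$. For $\sigma
=\pm\lambda$ define
\[
z_{\sigma}=\kappa-\sigma s-\sigma^{2}B^{+}s+\varepsilon\one,\quad
\varepsilon=\frac{\sigma(1+\one^{T}s)}{q}.
\]
From $\one^{T}\kappa=\Vert\kappa\Vert^{2}$ and $\one^{T}B^{+}s=\Vert
s\Vert^{2}$ we get $\one^{T}z_{\sigma}=\sigma$, that is, $Jz_{\sigma}
=\sigma\one$. Also
\[
(B-\sigma)z_{\sigma}=-\sigma\one+\sigma^{3}B^{+}s+\varepsilon(B-\sigma)\one.
\]
Both $\sigma^{3}$ and $\varepsilon$ are $O(q^{-3/2})$, whence $\Vert
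(J+B-\sigma)z_{\sigma}\Vert=O(1/q)$. At $t=\pi/\lambda$ it follows that
$e^{-\ii t(J+B)}z_{\sigma}=-z_{\sigma}+O(q^{-1/2})$. Finally, $(z_{\lambda
}+z_{-\lambda})/2=\kappa-\lambda^{2}B^{+}s=\kappa+O(q^{-1/2})$.
\end{proof}

\bigskip

A node that has been cut off cannot receive the excitation. We find it by
measuring how many nodes of a set still respond.

\begin{lemma}
\label{count}Let $N$ be a clique of $d$ nodes, and let $C$ be an independent
set of $m$ nodes, each adjacent in $G$ to all of $N$. Suppose that the links
between $N$ and an unknown $j\in C$ are missing, that $\delta=1$ on $N$, and
that $\delta=0$ on $C\setminus\{j\}$. Then $O(\log^{2}m)$ probes, of total
time $O(\sqrt{m/d})$, produce a list of $O(1)$ nodes that contains $j$ with
probability at least $0.99$.
\end{lemma}

\begin{proof}
Put an arbitrary $a\in C$ on the list, and suppose that $a\neq j$. Let
$R\subseteq C\setminus\{a\}$ have size $r$, and let $r^{\prime}=|R\setminus
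\{j\}|$. Probe on $N\cup R\cup\{a\}$ from $a$, with $g=-d$ on $N$, $g=0$ on
$R$, and $g_{a}=\sqrt{d}(\sqrt{r}+\sqrt{2})$. The span of $\ee_{a}$,
$\one_{N}/\sqrt{d}$ and $\one_{R\setminus\{j\}}/\sqrt{r^{\prime}}$ is
invariant. Replace the last two vectors by their normalized sum and
difference. The Hamiltonian becomes $\sqrt{d}\,(\sqrt{r}I+Q(\sqrt{r^{\prime}
}))$, where
\[
Q(x)=
\begin{bmatrix}
\sqrt{2} & 1/\sqrt{2} & 1/\sqrt{2}\\
1/\sqrt{2} & x-\sqrt{r} & 0\\
1/\sqrt{2} & 0 & -x-\sqrt{r}
\end{bmatrix}
.
\]
Let $r\rightarrow\infty$ with $\sqrt{r-1}\leq x\leq\sqrt{r}$. The two largest
eigenvalues of $Q(x)$ stay bounded, by Weyl's inequality. The third row then
shows that their unit eigenvectors have third coordinate $O(r^{-1/2})$. Hence
these eigenpairs converge, uniformly in $x$, to those of the upper left
$2\times2$ block of $Q(\sqrt{r})$. The limiting eigenvalues are $1/\sqrt{2}
\pm1$, and the squared first coordinates are $(1\pm1/\sqrt{2})/2$.

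Let $\Omega(x)=2+o(1)$ be the gap between the two eigenvalues. At time
$\tau/\sqrt{d}$ the excitation has left $a$ with probability
\[
\tfrac{1}{2}\sin^{2}(\Omega(\sqrt{r^{\prime}})\tau/2)+o(1),
\]
uniformly in $\tau$. The derivative in $x$ of a simple eigenvalue of $Q(x)$ is
the squared second coordinate of its unit eigenvector minus the squared third.
Thus $\Omega^{\prime}(x)\rightarrow-1/\sqrt{2}$, and
\[
\Omega(\sqrt{r-1})-\Omega(\sqrt{r})=\frac{1+o(1)}{2\sqrt{2r}}.
\]
Take $\tau$ to be a multiple of $2\pi/\Omega(\sqrt{r})$ closest to $2\pi
\sqrt{2r}$. The probability of leaving is $o(1)$ if $j\notin R$ and $1/2+o(1)$
if $j\in R$. For $r$ at least some constant $r_{0}$, this is a test of
duration $O(\sqrt{r/d})$.

Now bisect $C\setminus\{a\}$, using $O(k)$ probes at the $k$th step to make
its error at most $2^{-k}/100$. When fewer than $2r_{0}$ candidates remain,
list them all. The total time is $O(\sum_{k}k\sqrt{2^{-k}m/d})=O(\sqrt{m/d})$.
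\end{proof}

\bigskip

The lower bounds adapt the arguments of Farhi and Gutmann \cite{fg} and
Ambainis \cite{am}. They hold for fields of any strength.

\begin{lemma}
\label{low}Let $G$ be any graph, and let $T$ be the time of a protocol that
locates the fault.

\begin{enumerate}
\item[(i)] If the fault is an unknown matching of $k<\nu$ links, then
$T\geq\sqrt{k(\nu-k)}/72$. If it is one link and $|E|\geq2$, then $T\geq1/72$.
Both bounds also hold for controlled protocols.

\item[(ii)] Suppose that $m\geq2$ pairwise nonadjacent nodes have the same
neighborhood $N$, with $|N|=d\geq1$, and that the fault isolates one of them.
Then every protocol of probes has $T\geq\sqrt{(m-1)/(2d)}/36$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a set $F$ of faults with a symmetric relation $\sim$, in which each
fault is related to $\Delta$ others. Write $\psi^{f}$ for the state during an
evolution under fault $f$. Suppose that at each instant there are nonnegative
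numbers $x(f,f^{\prime})$ and $y(f,f^{\prime})$ with
\[
\sum_{f^{\prime}\sim f}x(f,f^{\prime})^{2}\leq\xi^{2},\qquad\sum_{f^{\prime
}\sim f}y(f,f^{\prime})^{2}\leq\eta^{2}
\]
for every $f$, such that for $f\sim f^{\prime}$ the modulus $|\langle\psi
^{f},\psi^{f^{\prime}}\rangle|$ decreases at rate at most
\[
x(f,f^{\prime})y(f^{\prime},f)+x(f^{\prime},f)y(f,f^{\prime}).
\]
We claim that
\begin{equation}
T\geq\Delta/(36\xi\eta).\label{adv}
\end{equation}
Let the protocol idle until time $T$ once it has finished. At a given instant,
let $\theta$ range over the possible records of random choices and past
outcomes, and let $P_{f}(\theta)$ be the probability of $\theta$ under $f$. Put
\[
\Phi_{ff^{\prime}}=\sum_{\theta}\sqrt{P_{f}(\theta)P_{f^{\prime}}(\theta
)}\,|\langle\psi_{\theta}^{f},\psi_{\theta}^{f^{\prime}}\rangle|.
\]
Initially $\Phi_{ff^{\prime}}=1$. Random choices and known unitaries preserve
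it. A measurement cannot decrease it, because the outcome distributions
$p_{o}$ and $p_{o}^{\prime}$ satisfy $\sum_{o}\sqrt{p_{o}p_{o}^{\prime}}
\geq|\langle\psi,\psi^{\prime}\rangle|$. At the end, the answer $f$ has
probability at least $2/3$ under $f$ and at most $1/3$ under $f^{\prime}$, so
$\Phi_{ff^{\prime}}\leq2\sqrt{2}/3<17/18$. By the Cauchy--Schwarz inequality,
the sum of $\Phi_{ff^{\prime}}$ over ordered related pairs decreases at rate
at most $2|F|\xi\eta$. It must fall by at least $|F|\Delta/18$, which proves
Eq. (\ref{adv}).

\emph{(i)} Let $F$ consist of the $k$-subsets of a fixed maximum matching.
Relate $f$ and $f^{\prime}$ when $f\setminus f^{\prime}=\{\ell\}$ and
$f^{\prime}\setminus f=\{\ell^{\prime}\}$, so that $\Delta=k(\nu-k)$. The two
Hamiltonians differ by $b_{\ell^{\prime}}b_{\ell^{\prime}}^{T}-b_{\ell}
b_{\ell}^{T}$, whatever the controls are. We may therefore take $x(f,f^{\prime
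})=\Vert b_{\ell}^{T}\psi^{f}\Vert$ and $y(f,f^{\prime})=\Vert b_{\ell^{\prime
}}^{T}\psi^{f}\Vert$, where the norm is that of the ancilla space. The vectors
$b_{\ell}$ of a matching are orthogonal and have squared norm $2$, so $\xi
^{2}=2(\nu-k)$ and $\eta^{2}=2k$. For the second bound let $F$ be any two
links, with $\Delta=1$ and $\xi=\eta=\sqrt{2}$.

\emph{(ii)} Let $F$ be the $m$ nodes, with $\Delta=m-1$. The Hamiltonians for
$j$ and $j^{\prime}$ differ by $D_{j}-D_{j^{\prime}}$, where $D_{j}=\ee_{j}
\one_{N}^{T}+\one_{N}\ee_{j}^{T}-d\,\ee_{j}\ee_{j}^{T}$. Let the probe start
at $a$. If $a\notin\{j,j^{\prime}\}$, then $\psi^{j}(j)=\psi^{j^{\prime}
}(j^{\prime})=0$, and the rate is at most $\sqrt{d}\,(|\psi^{j^{\prime}
}(j)|+|\psi^{j}(j^{\prime})|)$. If $a=j$, the modulus of the overlap is
$|\psi^{j^{\prime}}(j)|$, which changes at rate at most $|\one_{N}^{T}
\psi^{j^{\prime}}|\leq\sqrt{d}$. So take $x=\sqrt{d}$, with $y(j,j^{\prime
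})=|\psi^{j}(j^{\prime})|$ for $j^{\prime}\neq a$ and $y(j,a)=1$. Then
$\xi^{2}=d(m-1)$ and $\eta^{2}=2$.
\end{proof}

\bigskip

We can now state the main result.

\begin{theorem}
\label{links}Let $G$ be a connected threshold graph on $n\geq3$ nodes, with
clique number $\omega$ and $p$ pendant nodes. The least time in which probes
can locate a missing link is $\Theta(\sqrt{\omega+p})$. If $p$ is bounded, this
is attained with $O(1)$ probes.
\end{theorem}

\begin{proof}
We have $\nu\geq\lfloor\omega/2\rfloor$, and all pendant nodes have
neighborhood $\{w_{1}\}$. The lower bound follows from Lemma \ref{low}, with
$k=1$ in (i) and $d=1$ in (ii).

For the upper bound it suffices to produce a list of $O(1)$ links that
contains the missing one with probability at least $0.9$. Link tests then
single it out. We run the procedures for all the cases below and merge their
lists. If the missing link is pendant, Lemma \ref{count}, with $N=\{w_{1}\}$
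and $C$ the set of pendant nodes, gives a list in time $O(\sqrt{p})$. Suppose
from now on that it is not pendant, so that $\omega\geq3$. Write it as
$\{u,v\}$ with $v\in K$, and put $b=\ee_{u}-\ee_{v}$.

\emph{Step 1: an endpoint in }$K$. If $\omega$ is below a suitable constant,
list all of $K$. Otherwise list an arbitrary $a\in K$, and suppose that $a$ is
not an endpoint. Split $K\setminus\{a\}$ uniformly at random into $X$ and $Y$,
with $|X|=\lfloor\omega/4\rfloor$. Then $|Y|=3|X|+O(1)$. We probe on $K$ from
$a$, with $g=1+\gamma$ and $\gamma_{a}=0$.

\emph{(a)} Suppose that $u\in K$. Then $H_{K}=J+B$ with $B=\diag(\gamma
)+bb^{T}$. Take $\gamma=-2/3$ on $X$ and $\gamma=2$ on $Y$. With probability
$3/8+o(1)$ the endpoints are separated, say $v\in X$ and $u\in Y$. The block
of $B$ on $(v,u)$ is then
\[
\begin{bmatrix}
1/3 & -1\\
-1 & 3
\end{bmatrix}
,
\]
with eigenvalues $0$ and $10/3$. Hence $\ker B$ is spanned by $\ee_{a}$ and
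$3\ee_{v}+\ee_{u}$. In the notation of Lemma \ref{res},
\begin{gather*}
\kappa=\ee_{a}+\tfrac{2}{5}(3\ee_{v}+\ee_{u}),\qquad\Vert\kappa\Vert
^{2}=\tfrac{13}{5},\\
\one^{T}s=-\tfrac{3}{2}|X|+\tfrac{1}{2}|Y|+O(1)=O(1).
\end{gather*}
The time $t=\Theta(\sqrt{\omega})$ of the lemma does not depend on which nodes
of $X$ and $Y$ are the endpoints, so the agent knows it. At that time the
state is
\begin{equation}
\tfrac{1}{13}(3\ee_{a}-12\ee_{v}-4\ee_{u})+O(\omega^{-1/2}).\label{out}
\end{equation}

\emph{(b)} Suppose that $u\in S$. Then $B=\diag(\gamma)+\ee_{v}\ee_{v}^{T}$.
Take $\gamma=-1$ on $X$ and $\gamma=3$ on $Y$. With probability $1/4+o(1)$ we
have $v\in X$. Then $\kappa=\ee_{a}+\ee_{v}$ and $\one^{T}s=-|X|+|Y|/3+O(1)=O(1)$.
At a known time $\Theta(\sqrt{\omega})$, Lemma \ref{res} gives the state
$-\ee_{v}+O(\omega^{-1/2})$.

Repeat both probes a constant number of times, with fresh splittings, and list
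the outcomes. With probability at least $0.99$ the list contains an endpoint
that lies in $K$.

\emph{Step 2: the other endpoint.} We run the following two probes from every
listed node, and analyze them when that node is an endpoint $v$.

\emph{(a)} Suppose that $u\in K$. Probe on $K$ with $g=1$, so that
$H_{K}=J+bb^{T}$. Let $t$ be a multiple of $2\pi/\omega$ closest to $\pi/2$.
Since $Jb=0$ and $e^{-\ii tJ}=I$,
\begin{equation}
e^{-\ii tH_{K}}=I+\tfrac{1}{2}(e^{-2\ii t}-1)bb^{T}.\label{swap}
\end{equation}
The excitation reaches $u$ with probability $\sin^{2}t\geq\cos^{2}(\pi
/\omega)\geq1/4$. This is the mechanism of \cite{bcms,ks}, with the time
adjusted to $\omega$.

\emph{(b)} Suppose that $u\in S$. Let $R$ be the set of neighbors of $v$ in
$S$ with degree at least two, so that $u\in R$. If $|R|$ is below a suitable
constant, list all the links from $v$ to $R$. Otherwise choose $w\in
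\{w_{1},w_{2}\}\setminus\{v\}$. By Lemma \ref{str}, $w$ is adjacent to all of
$R$. Probe on $\{v,w\}\cup R$, with $g_{v}=0$, $g_{w}=1$, and $g=-1$ on $R$.
With $R^{\prime}=R\setminus\{u\}$, the Hamiltonian is $B+Z$, where
\[
Z=(\ee_{v}+\ee_{w})\one_{R^{\prime}}^{T}+\one_{R^{\prime}}(\ee_{v}
+\ee_{w})^{T},
\]
and $B$ is the direct sum of $-I$ on $R^{\prime}$ and
\[
\begin{bmatrix}
1 & 1 & 0\\
1 & 1 & 1\\
0 & 1 & 0
\end{bmatrix}
\]
on $(v,w,u)$. Thus $\Vert B\Vert\leq3$, and the nonzero eigenvalues of $Z$ are
$\pm\sqrt{2|R^{\prime}|}$. Both $\ee_{u}$ and $z=(\ee_{v}-\ee_{w})/\sqrt{2}$
lie in $\ker Z$, and
\[
PB\ee_{u}=-z/\sqrt{2},\qquad PBz=-\ee_{u}/\sqrt{2}.
\]
By Lemma \ref{zeno}, at $t=\pi/\sqrt{2}$ the vector $\ee_{u}$ evolves into
$\ii z+O(|R|^{-1/2})$. The evolution matrix is symmetric, so an excitation
started at $v$ reaches $u$ with probability $1/2+O(|R|^{-1/2})$.

Repeat each probe a constant number of times, and list the links that join the
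starting node to an outcome. Steps 1 and 2 use $O(1)$ probes and time
$O(\sqrt{\omega})$, and the resulting list has the required property.
\end{proof}

\bigskip

On the complete graph no node has to be switched off, and the answer can be certified.

\begin{corollary}
\label{kn}For every $n\geq3$, a missing link of $K_{n}$ can be found without
error by an expected $O(1)$ probes, with $|h_{v}|\leq2$, in expected time
$O(\sqrt{n})$. For large $n$, an agent who always starts at one fixed node can
locate it with the same resources. Every controlled protocol needs time
$\Omega(\sqrt{n})$.
\end{corollary}

\begin{proof}
Only Steps 1(a) and 2(a) are needed. Up to an irrelevant constant, their
fields take the values $0$, $2/3$ and $-2$. By Eq. (\ref{swap}), an excitation
that moves in Step 2(a) has moved between the endpoints of the missing link.
Repeat the two steps until this happens. Each round succeeds with probability
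bounded away from zero.

Now fix the starting node $a$. If it is an endpoint, Step 2(a) finds the link.
Otherwise, by Eq. (\ref{out}), each endpoint is the outcome of Step 1(a) with
probability at least $\frac{3}{16}\cdot\frac{144+16}{169}-o(1)$. By symmetry,
each remaining node other than $a$ has probability at most $1/(n-3)$. Take a
large constant number of independent outcomes. With probability at least
$0.9$, the endpoints are exactly the nodes other than $a$ that occur more than
once. The lower bound is Lemma \ref{low}(i).
\end{proof}

\bigskip

The fields are essential. When $h=0$, a probe of $K_{n}$ that does not start
at an endpoint has a distribution independent of the missing link, so
$\Omega(n)$ probes are necessary. The count in \cite{ks} is therefore of the
best order for the bare Laplacian, while fields of the size of the couplings
reduce it to a constant.

For a deleted matching, \cite{ks} gives a bound of order $n$. This too can be improved.

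\begin{corollary}
\label{mat}Let $1\leq k\leq n/4$ be known. The least time in which probes can
locate a matching of $k$ links deleted from $K_{n}$ is $\Theta(\sqrt{kn})$.
\end{corollary}

\begin{proof}
The lower bound is Lemma \ref{low}(i). The vectors $b_{\ell}$ of the matching
are orthogonal to each other and to $\one$. Hence Step 2(a), run on all of
$K_{n}$, still moves the excitation only between the ends of a missing link,
and it does so with probability at least $1/4$.

Suppose that $l$ links remain to be found. Let $U$ be the set of nodes not on
a link already found, and put $q=\lfloor|U|/(4l)\rfloor$. If $q$ is below a
suitable constant, a random node of $U$ is an endpoint with constant
probability. Otherwise choose a random $q$-subset $W$ of $U$. The number
$\zeta$ of endpoints in $W$ has mean $\bar{\zeta}\in\lbrack1/4,1/2]$, so
\[
\Pr(\zeta=1)\geq\bar{\zeta}-\mathbb{E}[\zeta(\zeta-1)]\geq\bar{\zeta}
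-\bar{\zeta}^{2}\geq3/16.
\]
When $\zeta=1$, Step 1(b), with $W$ in place of $K$, lists this endpoint with
constant probability. In either case, a new link is certified in expected time
$O(\sqrt{n/l})$. Summing over $l\leq k$ gives $O(\sqrt{kn})$, and Markov's
inequality turns this into a worst-case bound with success probability $2/3$.
\end{proof}

\bigskip

With control, Lemma \ref{low}(i) is tight for every graph.

\begin{theorem}
\label{all}Let $G$ be any graph with at least two links. The least time in
which a controlled protocol can locate a missing link is $\Theta(\sqrt{\nu})$,
and this order is attained with certainty.
\end{theorem}

\begin{proof}
Only the upper bound remains. Adding the known term $-L(G)$ leaves the
Hamiltonian $-2\Pi$, where $\Pi=bb^{T}/2$ is a projector. Any phase can thus
be applied to the range of $\Pi$ in time at most $\pi$. Let $C$ be a vertex
cover with $|C|\leq2\nu$, and let $\psi=|C|^{-1/2}\sum_{v\in C}\ee_{v}
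\otimes\ee_{v}$. Then $\alpha=\Vert(\Pi\otimes I)\psi\Vert^{2}$ equals
$1/(2|C|)$ or $1/|C|$. When $\alpha$ is known, exact amplitude amplification
\cite{bh} rotates $\psi$ into the range of $\Pi\otimes I$, using
$O(\alpha^{-1/2})$ such phase operations and known unitaries. A position
measurement then gives an endpoint. Try both values of $\alpha$. From each of
the two nodes obtained, evolve for time $\pi/2$ under $-2\Pi$. This exchanges
the endpoints and fixes all other nodes.
\end{proof}

\bigskip

A connected threshold graph has $\lfloor\omega/2\rfloor\leq\nu\leq\omega$.
Therefore, when $p=O(\omega)$, free evolutions are as fast as arbitrary
control up to a constant factor. On a star they are not: the two optimal times
are $\Theta(\sqrt{n})$ and $\Theta(1)$.

\section{Faulty nodes}

Suppose now that all the links at an unknown node $j$ are missing. On the
other nodes the dynamics is that of $L(G-j)$, as in \cite{ks}, and an
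excitation placed at $j$ stays there. With $S$ as in Lemma \ref{str}, define
\[
S_{d}=\{u\in S:d(u)=d\},\qquad\mu=\max_{d\geq1}\frac{|S_{d}|}{d}.
\]
Lemma \ref{count} will deal with the nodes of $S$. Inside the clique, counting
is much faster.

\begin{lemma}
\label{cl}Suppose that $j\in K\setminus\{w_{1}\}$. For every $R\subseteq
K\setminus\{w_{1}\}$ there is a test for $j\in R$ that uses $O(1)$ probes and
time $O(1)$.
\end{lemma}

\begin{proof}
Let $r=|R|$ and $r^{\prime}=|R\setminus\{j\}|$. If $r$ is below a suitable
constant, test the links from $w_{1}$ to $R$. Otherwise probe on
$\{w_{1}\}\cup R$ from $w_{1}$, with $g=0$ on $R$ and $g_{w_{1}}=r-2\sqrt{r}
-1$. The surviving nodes have $\delta=1$. On the span of $\ee_{w_{1}}$ and
$\one_{R\setminus\{j\}}/\sqrt{r^{\prime}}$, the Hamiltonian is
\[
\begin{bmatrix}
r-2\sqrt{r} & \sqrt{r^{\prime}}\\
\sqrt{r^{\prime}} & r^{\prime}
\end{bmatrix}
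.
\]
If $\Omega_{r^{\prime}}$ is its gap, the excitation leaves $w_{1}$ with
probability $4r^{\prime}\Omega_{r^{\prime}}^{-2}\sin^{2}(\Omega_{r^{\prime}
}t/2)$. Here $\Omega_{r}^{2}=8r$ and $\Omega_{r-1}^{2}=8r-4\sqrt{r}-3$, so
$\Omega_{r}-\Omega_{r-1}\rightarrow1/\sqrt{2}$. Let $t$ be a multiple of
$2\pi/\Omega_{r}$ closest to $\sqrt{2}\pi$. The probability is $0$ if $j\notin
R$ and $1/2+o(1)$ if $j\in R$.
\end{proof}

\begin{theorem}
\label{nodes}In a connected threshold graph on $n\geq3$ nodes, probes can
locate a faulty node in time $O(\sqrt{\mu}+\log n)$. If $\mu\geq2$, every
protocol of probes needs time at least $\sqrt{\mu}/72$.
\end{theorem}

\begin{proof}
For the lower bound, apply Lemma \ref{low}(ii) to a set $S_{d}$ attaining
$\mu$, and use $|S_{d}|-1\geq|S_{d}|/2$.

For the upper bound we use noisy binary search \cite{fr}: an unknown element
of an ordered set of size at most $n$ can be found with probability $0.99$ by
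$O(\log n)$ comparisons, each of which is independently wrong with probability
at most $1/3$.

First test two links at $w_{1}$. Both are missing exactly when $j=w_{1}$, so
we may assume that $j\neq w_{1}$. If $j\in K$, apply Lemma \ref{cl} to initial
segments of $w_{2},\ldots,w_{\omega}$. Noisy binary search finds $j$ in time
$O(\log n)$.

If $j\in S$, then $\delta_{w_{l}}=1$ for $l\leq d(j)$, and $\delta_{w_{l}}=0$
otherwise. By Eq. (\ref{test}), the link test on $\{w_{1},w_{l}\}$ is a test
for $l\leq d(j)$. Noisy binary search finds $d=d(j)$ in time $O(\log n)$.
Lemma \ref{count}, with $N=\{w_{1},\ldots,w_{d}\}$ and $C=S_{d}$, then gives
$O(1)$ candidates in time $O(\sqrt{\mu})$.

Run both procedures. A candidate $x\neq w_{1}$ is the faulty node exactly when
the link $\{w_{1},x\}$ is missing, and link tests decide this in time $O(1)$.
\end{proof}

\bigskip

Since $\mu\leq n$, the time is always $O(\sqrt{n})$, a quadratic gain over
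inspecting the nodes one at a time. The star shows that this is the right
worst-case order. For $K_{n}$, and more generally whenever $\mu=O(\log^{2}n)$,
the time is $O(\log n)$. The speed-up asked for in \cite{ks} is thus
available, although we obtain it by changing the fields and not the initial distribution.

\section{Conclusions}

We have determined the optimal time for locating a missing link in every
connected threshold network by free evolutions of one excitation. On the
complete graph the time drops from order $n$ to order $\sqrt{n}$, the number
of evolutions becomes constant, and the divisibility condition disappears. The
reason is that static fields can bring the state bound to the defect into
resonance with the agent's site, so that the excitation travels to the fault
wherever it is. A faulty node cannot attract the excitation, but it shifts a
collective frequency, and this is enough to locate it.

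Some limitations should be kept in mind. Apart from the first statement of
Corollary \ref{kn} and Theorem \ref{all}, our protocols allow a bounded
probability of error, which repetition reduces exponentially. Except for a
single link of $K_{n}$, the probes use fields as large as $O(n^{3})$ to switch
nodes off. The time for preparation and measurement is not counted, and the
lower bounds concern the single excitation sector. It remains open whether
bounded additional fields suffice on all threshold networks, and whether the
logarithm in Theorem \ref{nodes} is necessary.

\end{document}
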